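\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ray}{ray}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Filling cycles at infinity below the rank]{Filling cycles at infinity below the rank of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface of genus $g$ and complexity $\xi$, we show that the $k$-dimensional divergence of the mapping class group is at most polynomial for every $k\le\xi-2$, except possibly when the surface is closed and $k=2g-2$. The exception cannot be removed: for the closed surface of genus three, the four-dimensional divergence is at least $e^{c\sqrt r}$.
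\end{abstract}

\maketitle

The higher divergence function $\Div^k$ of a group records the volume needed to fill a $k$-cycle of mass about $r^k$ when both the cycle and the filling must keep out of a ball of radius about $r$. These functions were introduced for Hadamard manifolds by Brady and Farb \cite{bf} and for groups by Abrams, Brady, Dani, Duchin and Young \cite{abddy}. They are sensitive to rank: in a symmetric space of noncompact type and rank $n$, for instance, $\Div^{n-1}$ is exponential \cite{bf,leuzinger}.

The mapping class group of a surface of genus $g$ with $b$ punctures has rank $\xi=3g-3+b$. When $\xi\ge2$ its $\Div^0$ is quadratic \cite{behrstock,dr}. It was shown in \cite{loops} that $\Div^1\preceq r^4$ for $g\ge5$, and that paper ends by raising the problem of higher dimensions. Behrstock and Dru\c{t}u \cite{bd}, working with spheres and balls, proved a lower bound of $r^{k+2}$ for $k<\xi$ and an upper bound of $o(r^{k+1})$ for $k\ge\xi$. Upper bounds below the rank face a topological obstacle. The method of \cite{loops} pushes the cells of a filling outward along Dehn twists, and to choose these twists compatibly one needs the curve complex to be $k$-connected. This fails from about $k=2g+b$ onward, well short of the rank.

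In this paper we get past that obstacle. Theorem~\ref{thm:upper} says that
\[
\Div^k(\Mod(S_{g,b}))\ \text{is at most polynomial if } 1\le k\le\xi-2 \text{ and } (b,k)\ne(0,2g-2).
\]
For a surface with punctures this covers every $k\le\xi-2$. For a closed surface of genus at least three it omits one dimension, and the omission reflects the geometry of the group. Theorem~\ref{thm:lower} says that
\[
\Div^4(\Mod(S_{3,0}))\succeq e^{\sqrt r}.
\]
This group has rank six, so superpolynomial divergence already occurs at $k=\xi-2$, and the lower bound $r^{k+2}$ can be very far from sharp. The hard cycles do have fillings outside the ball, but only very large ones. We do not settle the dimension $2g-2$ for closed surfaces of genus $g\ge4$.

Both theorems turn on the homology of the curve complex, the Steinberg module. Each of its classes spans a cone of Dehn twists in the group, and we reduce the filling problem to moving such cones off a ball. If the surface has genus at least two and a puncture, then point-pushing maps do this at polynomial cost. A closed surface has no point to push, and in genus three we prove that there is no substitute.

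\section{Notation}\label{sec:notation}

Let $S=S_{g,b}$ and let $G=\Mod(S)$, with a word metric $d$ and basepoint $x_0=1$. Let $X$ be a contractible, locally finite simplicial complex on which $G$ acts properly and cocompactly. Following \cite{abddy}, we use integral Lipschitz chains in $X$, and call a chain \emph{$r$-avoidant} if it misses the ball of radius $r$ about $x_0$. The letter $C$ stands for constants depending only on $S$. Constants in $O(\cdot)$ may depend on other fixed data, but never on $r$ or $R$.

A \emph{domain} is a connected essential subsurface other than a pair of pants; annuli and $S$ itself are allowed. Distinct domains are \emph{orthogonal} if they can be made disjoint. We identify $G$ with an orbit in the marking graph, and write $\pi_U$ and $d_U$ for projection to and distance in the curve graph of a domain $U$. A multicurve \emph{crosses} $U$ if its projection is nonempty. We write $T_\gamma$ for the Dehn twist about $\gamma$, and $Q(\tau)$ for the set of markings whose base contains the multicurve $\tau$, regarded coarsely as a subset of $G$. We will use the following known facts.

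\begin{enumerate}
\item[(M1)] The curve graphs are uniformly hyperbolic. For each large threshold, $d(x,y)$ is comparable to the sum of those $d_U(x,y)$ which exceed the threshold \cite{mm1,mm2}.
\item[(M2)] If $U$ and $V$ overlap, then $\min\{d_U(x,\partial V),d_V(x,\partial U)\}\le C$ for all $x$ \cite{behrstock}. If $U$ is properly nested in $V$ and $d_U(x,y)>C$, then $\partial U$ is within $C$ of any geodesic $[\pi_Vx,\pi_Vy]$ \cite{mm2}. So if $d_U(x,y)$ is large and $\partial U$ crosses $V$, then $\pi_V(\partial U)$ is always close to $[\pi_Vx,\pi_Vy]$.
\item[(M3)] Coarsely, $Q(\tau)$ is the set of $x$ with $d_V(x,\tau)$ bounded for all $V$ crossed by $\tau$. It is uniformly quasi-isometric to the product of the marking graphs of the components of $S-\tau$ and one line for each curve of $\tau$ \cite{bm1}.
\item[(M4)] There is a coarsely Lipschitz median $G^3\to G$, which every $\pi_U$ carries to the coarse center. For each finite $A\subset G$ there are a finite CAT(0) cube complex $\Pi$ and a map $\mu:\Pi^{(0)}\to G$ which coarsely preserves medians and whose image coarsely contains $A$. The errors and the size of $\Pi$ are bounded in terms of $|A|$ \cite{bm2,bowditch}.
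\item[(M5)] There is a quasi-isometry, coarsely preserving medians, from $G$ to a median subalgebra of a finite product of simplicial trees \cite{petyt,hp}. In particular $G$ has finite Assouad--Nagata dimension \cite{hume,ls}.
\item[(M6)] $G$ acts properly and coboundedly on an injective metric space $E$ \cite{hhp}.
\end{enumerate}

\begin{remark}\label{rem:E}
There are Lipschitz quasi-isometries $X\to E\to X$ whose composite is boundedly homotopic to the identity, so we may build our fillings in $E$. This space is a $1$-Lipschitz retract of a Banach space. It therefore has straight-line homotopies, and any map from the vertices of a cube or simplex to $G$ extends to a Lipschitz map into $E$, compatibly with faces. Thus we can speak of \emph{cubes in $G$}, meaning maps $\{0,1\}^j\to G$. Cubical chains $p$ and $q$ in two commuting subgroups have a product $p\times q$.
\end{remark}

\begin{lemma}[Squares]\label{lem:square}
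Let $x_{00},x_{01},x_{10},x_{11}\in G$. Suppose that the geodesics $[\pi_Ux_{i0},\pi_Ux_{i1}]$, $i=0,1$, are far enough apart, and that the same is true of $[\pi_Vx_{0j},\pi_Vx_{1j}]$, $j=0,1$. Then $U$ and $V$ are orthogonal.
\end{lemma}

\begin{proof}
We have $U\ne V$, since some pair of opposite sides of a hyperbolic quadrilateral come close. If $U$ is nested in $V$, then one of the two geodesics for $V$ is far from $\partial U$, contrary to (M2); the reverse nesting is symmetric. If they overlap, choose $i$ so that the $i$th geodesic for $U$ is far from $\partial V$, and choose $j$ likewise. Then $x_{ij}$ violates (M2).
\end{proof}

\section{The Steinberg module}\label{sec:steinberg}

Let $F$ be a connected surface of genus $h$ with $n$ punctures, where we count boundary components as punctures. Let $\CC(F)$ be the simplicial complex of multicurves in $F$, which has dimension $\xi(F)-1$. By \cite{harer,ij} it is homotopy equivalent to a nonempty wedge of spheres of dimension
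\[
t(F)=\begin{cases} n-4 & h=0,\\ 2h-3+n & h,n\ge1,\\ 2h-2 & h\ge2,\ n=0.\end{cases}
\]
(The empty set is a sphere of dimension $-1$.) Set $\St(F)=\widetilde H_{t(F)}(\CC(F))$. Note that $t(F)+1=\xi(F)$ whenever $h\le1$.

Let $\bar F$ be obtained by filling in a puncture $p$, and suppose $\xi(\bar F)\ge1$. Let $\cA$ be the set of curves that cut off a pair of pants containing $p$ and one other puncture. No two of these are disjoint. The remaining curves span a subcomplex $\CC_0$, and forgetting $p$ gives a homotopy equivalence $\CC_0\to\CC(\bar F)$ \cite{harer}. Its fiber over a multicurve $\bar\nu$ is the Bass--Serre tree of $\bar\nu$ \cite{kls}. The vertices of this tree are the \emph{lifts} of $\bar\nu$ to $F$, and two lifts are adjacent when they differ by sliding one curve across $p$. The link of each $\delta\in\cA$ maps isomorphically to $\CC(\bar F)$. It follows that
\begin{equation}\label{eq:tensor}
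\St(F)\cong\St(\bar F)\ \text{ if } n=1,\qquad \St(F)\cong\widetilde H_0(\cA)\otimes\St(\bar F)\ \text{ if } n\ge2,
\end{equation}
equivariantly for pure mapping classes; see also \cite{bbp}.

\begin{remark}\label{rem:two}
If $n\ge2$ and $\xi(F)\ge1$, then every nonzero reduced cycle of top dimension in $\CC(F)$, with any coefficients, involves at least two curves of $\cA$. Indeed, the union of $\CC_0$ with the star of one such curve is contractible. (For the four-punctured sphere the claim is obvious.)
\end{remark}

An \emph{annulus push} is a mapping class $T_aT_{a'}^{-1}$, where $a$ and $a'$ are nonseparating curves that bound an annulus containing at least one puncture. Let $M_0=0$, and let $M_{i+1}\subset\St(F)$ be generated by those $w$ such that $(1-B)w\in M_i$ for some annulus push $B$. These subgroups form an increasing sequence.

\begin{lemma}[Annulus pushes exhaust the Steinberg module]\label{lem:push}
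If $h\ge2$ and $n\ge1$, then $M_{2^{n-1}}=\St(F)$.
\end{lemma}

\begin{proof}
When $n=1$, annulus pushes act trivially by \eqref{eq:tensor}. Let $n\ge2$, and write $\bar M_i$ for the subgroups of $\St(\bar F)$. It is enough to prove that $\widetilde H_0(\cA)\otimes\bar M_i\subset M_{2i}$ for all $i$. Assume this for $i$, and suppose $(1-\bar B)w\in\bar M_i$, where $\bar B=T_{\bar a}T_{\bar a'}^{-1}$.

Consider the tree of lifts of $\bar a\cup\bar a'$. Each vertex $u$ gives an annulus push $B_u$ of $F$ which covers $\bar B$ and fixes $u$ and all its neighbors. Each $\delta\in\cA$ is disjoint from exactly one lift $v(\delta)$. If $v(\delta)=v(\delta')=u$, then $B_u$ fixes $\delta$ and $\delta'$, so
\[
(1-B_u)\big((\delta-\delta')\otimes w\big)=(\delta-\delta')\otimes(1-\bar B)w\in M_{2i},
\]
and $(\delta-\delta')\otimes w\in M_{2i+1}$. Now suppose only that $v(\delta)$ and $v(\delta')$ are within distance one of $u$. Then
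\[
(1-B_u)\big((\delta-\delta')\otimes w\big)=\big((1-B_u)(\delta-\delta')\big)\otimes w+B_u(\delta-\delta')\otimes(1-\bar B)w .
\]
Since $v(B_u\delta)=v(\delta)$ and $v(B_u\delta')=v(\delta')$, the right side lies in $M_{2i+1}$. Hence $(\delta-\delta')\otimes w\in M_{2i+2}$.

Every edge of the tree has an endpoint at which $p$ lies inside the annulus. That endpoint has the form $v(\delta)$, because the annulus contains another puncture. So the differences just considered generate $\widetilde H_0(\cA)$.
\end{proof}

\section{Filling cycles at infinity}\label{sec:upper}

A \emph{region} $U$ is a union of pairwise orthogonal domains. Let $\CC(U)$ be the complex of multicurves in $U$, where an annulus contributes its core, and let $\xi(U)=\dim\CC(U)+1$. Let $\Gamma_U$ be generated by the twists about curves of $U$ and of $\partial U$. Orthogonal regions give commuting groups. For $g\in G$, let $|g|_U$ be the distance between the projections of $x_0$ and $g$ to the product of the marking graphs of the components of $U$.

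Let $\CC^\pm(U)$ be the complex of multicurves in which each curve carries a sign, and identify $\CC(U)$ with the subcomplex where all signs are positive. Using $\gamma^+$ and $\gamma^+-\gamma^-$ as a basis in place of $\gamma^+$ and $\gamma^-$, we see that its augmented chain complex splits as
\begin{equation}\label{eq:split}
\bigoplus_\sigma\ o(\sigma)*\widetilde C_*(\operatorname{link}_{\CC(U)}\sigma).
\end{equation}
Here $\sigma$ runs over the multicurves of $U$, including the empty one, and $o(\sigma)$ is the join of the cycles $\gamma^+-\gamma^-$ for $\gamma\in\sigma$.

The \emph{ray} of a signed curve $\gamma^\pm$ is the infinite path $1,T_\gamma^{\pm1},T_\gamma^{\pm2},\dots$. The \emph{cone} of a simplex is the product of the rays of its vertices, and the cone of the empty simplex is the point $1$. Extending linearly, each reduced cycle $\zeta$ in $\CC^\pm(U)$ gives a locally finite cycle $\cone(\zeta)$ in $\Gamma_U$.

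We say that a locally finite $j$-cycle $p$ in $\Gamma_U$ \emph{can be moved with exponent $\ell$} if for each $R\ge1$ there is a chain $u$ in $\Gamma_U$ such that
\begin{itemize}
\item $u$ is a sum of $O(R^{j+1+\ell})$ cubes of diameter $O(1)$, all within $O(R)$ of $x_0$;
\item every vertex $g$ of $p-\partial u$ has $|g|_U\ge R$.
\end{itemize}
In that case a translate $hp$, with $h\in\Gamma_U$ of length $O(R)$, has such a chain too: translate the chain belonging to a large multiple of $R$.

\begin{lemma}[Moving cones and lines]\label{lem:move}
Fix a region $U$.
\begin{enumerate}
\item If $\zeta$ bounds in $\CC^\pm(U)$, then $\cone(\zeta)$ can be moved with exponent $0$.
\item Suppose $U$ is a domain of genus at least two with $n\ge1$ punctures, and $\zeta$ is a cycle of dimension $t(U)$ in $\CC(U)$. Then $\cone(\zeta)$ can be moved with exponent $2^{n-1}$.
\item Suppose $\xi(U)\ge2$. Let $\Lambda$ be a line in $\Gamma_U$ made of a path from $1$ with $O(R)$ steps of length $O(1)$, together with a translated ray at each end, the curves of these rays coming from a fixed finite set. Then $\Lambda$ has a chain $u$ as above with $O(R^3)$ cubes.
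\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\zeta=\partial\omega$, then $\cone(\zeta)=-\partial\cone(\omega)$. On a cone, $|g|_U$ is comparable to the largest twist exponent, so we may truncate $\cone(\omega)$ at exponents $O(R)$.

(2) For fixed $h\in\Gamma_U$, the cycle $\cone(h\zeta)=h\cone(\zeta)h^{-1}$ is at bounded distance from $h\cone(\zeta)$. Truncating the prism between them moves their difference with exponent $0$. By Lemma~\ref{lem:push}, it is enough to show that the cones of classes in $M_\ell$ can be moved with exponent $\ell$. For $\ell=0$ this is (1).

Suppose that it holds for $\ell$ and that $(1-B)[\zeta]\in M_\ell$, where $B=T_aT_{a'}^{-1}$. Put $p=\cone(\zeta)$. Then $p-Bp$ can be moved with exponent $\ell$, and
\[
p=B^Np+\sum_{i=0}^{N-1}B^i(p-Bp).
\]
All signs in $\zeta$ are positive, so the twisting about $a$ relative to $x_0$ is bounded below on $p$. It is therefore at least $N-O(1)$ on $B^Np$. For a suitable $N=O(R)$, every vertex of $B^Np$ has $|g|_U\ge R$. Moving the other $N$ terms separately raises the exponent by one.

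(3) Since $\xi(U)\ge2$, the complex $\CC^\pm(U)$ is connected. For fixed $h\in\Gamma_U$ and signed curves $\beta,\beta'$, the line $-\ray(\beta)+[1,h]+h\ray(\beta')$ differs from $\cone(h\beta'-\beta)$ by the boundary of a strip of bounded width. By (1) it can be moved with exponent $0$. Finally, $\Lambda$ is a sum of $O(R)$ translates, by elements of length $O(R)$, of lines from a finite list of this kind.
\end{proof}

Next we put the cubes of (M4) in algebraic form. This is a simple variant of the cubulation of hulls in \cite{bhs}.

\begin{lemma}[Boxes]\label{lem:boxes}
Let $A\subset G$ have $O(1)$ points. There are a CAT(0) cube complex $\Pi$ with $O(1)$ cells, a point $x_v\in G$ for each vertex $v$, and for each cooriented hyperplane $H$ a nonempty region $U_H$ and a path $s_H$ in $\Gamma_{U_H}$ from $1$ to an element $g_H$, with the following properties.
\begin{enumerate}
\item Up to errors $O(1)$, the map $v\mapsto x_v$ preserves medians and its image contains $A$.
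\item Crossing hyperplanes have orthogonal regions.
\item Let $v\to w$ be an edge dual to $H$, and put $l=d(x_v,x_w)$. Then $x_w=g_Hx_v$, and $x_v$ is within $O(1)$ of $Q(\partial U_H)$. The path $s_Hx_v$ has $O(l+1)$ steps of length $O(1)$ and diameter at most $Cl+O(1)$. Its projection to any domain not nested in $U_H$ has diameter $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Pi$ and $\mu$ from (M4), and fix a coorientation and a dual edge $v\to w$ for each hyperplane $H$. Project a square of $\Pi$ to any curve graph. Each corner lies coarsely between its two neighbors, so by hyperbolicity one pair of opposite sides has length $O(1)$. In particular, parallel edges of $\Pi$ have the same $d_V$-length up to $O(1)$, for every $V$.

Let $\mathcal D_H$ be the set of domains $V$ for which $d_V(\mu v,\mu w)$ exceeds a large threshold of size $O(1)$. Collapse the hyperplanes for which it is empty. Let $U_H$ be the region filled by the curves of the members of $\mathcal D_H$. A domain is orthogonal to $U_H$ exactly when it is orthogonal to all these members, so (2) follows from Lemma~\ref{lem:square}.

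If $\partial U_H$ crosses $V$, then $V\notin\mathcal D_H$, and the boundary of some member of $\mathcal D_H$ crosses $V$. By (M2), $d_V(\mu v,\partial U_H)=O(1)$. So $\mu v$ and $\mu w$ are within $O(1)$ of $Q(\partial U_H)$, and in the product (M3) they coarsely differ only in the factors belonging to $U_H$. Join them by a geodesic in those factors. This geodesic stays within $O(1)$ of the orbit $\Gamma_{U_H}\mu v$, which gives us $s_H$ and $g_H$.

Let $v'\to w'$ be another edge dual to $H$. Only hyperplanes crossing $H$ separate it from $v\to w$. So if $V$ is not orthogonal to $U_H$, then $d_V(\mu w,\mu w')$ and $d_{g_H^{-1}V}(\mu v,\mu v')$ are $O(1)$, and hence so is $d_V(g_H\mu v',\mu w')$. If $V$ is orthogonal to $U_H$, then $g_H$ moves every point of its curve graph by $O(1)$, and we get the same conclusion. Thus $d(g_H\mu v',\mu w')=O(1)$.

Now start at one vertex and define the points $x_v$ by the rule $x_w=g_Hx_v$. This is consistent because $\Pi$ is simply connected and the elements of crossing hyperplanes commute. We have $d(x_v,\mu v)=O(1)$, which gives (1). Property (3) holds on the chosen edge. It passes to the parallel edges, since they are translates of that edge by elements which commute with $\Gamma_{U_H}$ and preserve $U_H$.
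\end{proof}

We send the cube with initial vertex $v$ and hyperplanes $H_1,\dots,H_j$ to the \emph{box} $(s_{H_1}\times\dots\times s_{H_j})x_v$. This defines a map $\Phi:\Pi\to E$.

\begin{theorem}[Polynomial fillings below the rank]\label{thm:upper}
Let $S=S_{g,b}$ and $1\le k\le\xi-2$, and assume $k\ne2g-2$ if $b=0$. There is a $\rho>0$ with the following property. For every $\alpha>0$ and all large enough $r$, each $r$-avoidant $k$-cycle of mass at most $\alpha r^k$ has a $\rho r$-avoidant filling of mass $O(r^{k+2+2^\xi})$, where the implied constant depends only on $S$ and $\alpha$.
\end{theorem}

\begin{proof}
Let $z$ be such a cycle. We proceed as follows.
\begin{enumerate}
\item[\emph{Step 1}] We replace $z$ by the boundary of a bounded number of boxes.
\item[\emph{Step 2}] We rewrite these boxes as a sum of products of lines and cones, with one term for each face.
\item[\emph{Step 3}] We check that the terms coming from the boundary are already avoidant.
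\item[\emph{Step 4}] Each remaining term is a cycle, and we move one of its factors away.
\end{enumerate}

\emph{Step 1: Reducing to boxes.}
We approximate $z$ in a nerve, as in \cite{young}. Let $s=\eps r$, where $\eps>0$ will depend only on $S$. By (M5), $E$ has a cover of multiplicity at most $C$, Lebesgue number $s$ and mesh $Cs$. Give its nerve unit simplices. There is a $C/s$-Lipschitz map $\varphi$ from $E$ to the nerve, and a map $\psi$ back to $E$ which is $Cs$-Lipschitz on simplices, such that $\psi\varphi$ moves points by at most $Cs$. By the Federer--Fleming theorem (see \cite[\S2]{abddy}), $\varphi(z)$ is homologous to a simplicial cycle $P$ with $O(1)$ simplices, by a chain of mass $O(1)$ in the smallest subcomplex containing $\varphi(z)$. So $z-\psi(P)$ bounds a chain of mass $O(r^{k+1})$ within $Cs$ of $z$.

We treat the components of $P$ one at a time. The image of each has diameter $O(r)$. If its distance from $x_0$ exceeds its diameter by $r$, we cone it off. So assume that $\psi(P)$ lies within $O(r)$ of $x_0$.

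Apply Lemma~\ref{lem:boxes} to points of $G$ nearest to the vertices of $\psi(P)$. Convex subcomplexes of $\Pi$ are contractible, so there is a cellular map $\theta:P\to\Pi$ taking each simplex into the convex hull of the vertices that represent its corners. There are only $O(1)$ combinatorial possibilities, so we may take $\theta$ to be $O(1)$-Lipschitz. Then $\theta(P)=\partial c$ for a cellular chain $c$ with coefficients $O(1)$.

The convex hull of $k+1$ vertices is obtained by passing to intervals $k$ times. Since the median of $G$ is coarsely Lipschitz, Lemma~\ref{lem:boxes} shows that $\Phi\theta$ is within $Cs+O(1)$ of $\psi$. Both maps are $O(r)$-Lipschitz, so the straight-line homotopy between them has mass $O(r^{k+1})$. Fix $\eps$ so that, for large $r$, all of these homologies and all the boxes of $\Phi(\partial c)$ are $\frac r2$-avoidant. It remains to fill $\Phi(\partial c)$.

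\emph{Step 2: Lines and cones.}
For each hyperplane $H$, take a dual edge $v\to w$. Choose curves $\beta_H^0,\beta_H^1$ of $U_H$ such that $x_v$ is within $O(1)$ of $Q(\beta_H^0)$ and $x_w$ is within $O(1)$ of $Q(\beta^1_H)$. Give each the \emph{outward} sign, the one for which twisting moves the annular projection of $x_v$ or $x_w$ away from that of $x_0$. Put $\eta_H^0=\ray(\beta_H^0)$ and $\eta_H^1=\ray(\beta_H^1)g_H$. Then
\[
s_H=\Lambda_H+\eta_H^0-\eta_H^1,
\]
where $\Lambda_H$ is a line. Substitute this in every box of $\Phi(c)$ and expand. The terms coming from one cube correspond to its faces, and collecting them gives
\begin{equation}\label{eq:expand}
\Phi(c)=\sum_f\big(\Lambda_f\times\cone(\zeta_f)\big)x_f .
\end{equation}
Here $f$ runs over the cubes of $\Pi$, the point $x_f$ belongs to the initial vertex of $f$, and $\Lambda_f$ is the product of the lines $\Lambda_H$ for $H$ crossing $f$. Up to sign, $\zeta_f$ is the link of $f$ in $c$, with each direction replaced by its signed curve. It is a chain in $\CC^\pm(W_f)$, where $W_f$ is the largest region orthogonal to every $U_H$ with $H$ crossing $f$. Its boundary is the link of $f$ in $\partial c$. So $\zeta_f$ is a cycle unless $f$ is a face of a cube of $\partial c$.

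\emph{Step 3: Terms on the boundary.}
Let $f$ be a face of a cube of $\partial c$. A vertex of the corresponding term has the form $Ty$, where $y$ lies in the box $\Phi(f)$ and $T$ is a product of outward twists about a multicurve $\tau$ made of curves $\beta_H^i$. The paths belonging to hyperplanes that cross $H$ fix $\beta_H^i$ and change its annular projection by $O(1)$. So $y$ is within $O(1)$ of a point $y'\in Q(\tau)$, and $d_\beta(x_0,Ty')\ge d_\beta(x_0,y')-O(1)$ for each $\beta\in\tau$. For every other domain, $d_V(y',Ty')\le C$. By (M1),
\[
d(x_0,Ty)\ge d(x_0,y)/C-O(1).
\]
Since $y$ is $\frac r2$-avoidant, this term is $\rho r$-avoidant for large $r$, with $\rho<\frac12$ depending only on $S$.

\emph{Step 4: Moving the other terms.}
Let $f$ be any other cube, of dimension $j$. Translate its term by $x_f^{-1}$, so that it is based at $x_0$. This conjugates the groups $\Gamma_{U_H}$, and afterwards the regions $U_H$ and the cycle $\zeta_f$ belong to a finite list that is independent of $r$. Since $d(x_0,x_f)=O(r)$, it is enough to move the translated term off a ball whose radius is a given multiple of $r$.

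Suppose that a product of lines and cones has the form $p\times q$, where the factor $p$ lies in $\Gamma_U$ and is covered by Lemma~\ref{lem:move}. Take the chain $u$ for a large $R=O(r)$. Write $q=q_0+q_1$, where $q_0$ consists of the $O(R^{\dim q})$ cubes within a large multiple of $R$ of $x_0$. Then
\[
p\times q-\partial(u\times q_0)=(p-\partial u)\times q_0+p\times q_1\pm u\times\partial q_0 .
\]
Let $gg'$ be a vertex on the right, with $g\in\Gamma_U$. If $|g|_U\ge R$, then $|gg'|_U\ge R-O(1)$. Otherwise $g$ has length $O(R)$ and $g'$ is much longer. So $u\times q_0$ moves the product off the ball, and it has $O(r^{k+2+2^\xi})$ cubes.

We now find such factors. By Lemma~\ref{lem:move}(1), we may change $\zeta_f$ within its homology class. By \eqref{eq:split} we may then assume that $\zeta_f=o(\sigma)*\zeta$, where $\zeta$ is a homologically nontrivial cycle in the link of $\sigma$ in $\CC(W_f)$. The multicurve $\sigma$ contains the core of each annulus of $W_f$, since otherwise this link is a cone. So the link is the join of the complexes $\CC(F)$, where $F$ runs over the remaining components of $W_f-\sigma$. By the K\"unneth formula we may assume that $\zeta$ is a join of cycles $\zeta_F$ of dimension $t(F)$. Our term is now the product of the lines $\Lambda_H$, the flat $\cone(o(\sigma))$, and the cycles $\cone(\zeta_F)$. Counting dimensions, and counting the curves of a pants decomposition, gives
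\[
k+1=j+|\sigma|+\sum_F(t(F)+1),\qquad \xi=\sum_{H\text{ crossing }f}\xi(U_H)+|\sigma|+\sum_F\xi(F).
\]
Since $k+1<\xi$, either some $\xi(U_H)\ge2$ or some $F$ has genus at least two. In the first case Lemma~\ref{lem:move}(3) applies to $\Lambda_H$. In the second, Lemma~\ref{lem:move}(2) applies to $\cone(\zeta_F)$ unless $F$ is closed. But then $F=S$ and $k=t(S)=2g-2$, which we have excluded.

Let $u'$ be the sum of all the chains $u\times q_0$, translated back. By \eqref{eq:expand} and Step 3, the finite chain $\Phi(c)-\partial u'$ is $\rho r$-avoidant. It fills $\Phi(\partial c)$ and has the required mass.
\end{proof}

\section{Chains of pants decompositions in genus three}\label{sec:pants}

From now on $S=S_{3,0}$, and simplicial chains have coefficients in $\Z/2$. The complex $\CC(S)$ has dimension five, and its homology is in dimension four. The link of each vertex has dimension four, but its homology is in dimension three. It follows that every vertex of a $5$-chain lies on its boundary. The next lemma strengthens this observation.

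\begin{lemma}[Five-chains stay near their boundaries]\label{lem:local}
There is a constant $K_1$ with the following property. Let $U_1,\dots,U_m$ be pairwise orthogonal domains, with $m\ge1$. Let $c$ be a $5$-chain in $\CC(S)$, and let $\tau$ be a simplex of $c$ that crosses every $U_i$. Then some simplex $\tau'$ of $\partial c$ crosses every $U_i$ and has $\operatorname{diam}\pi_{U_i}(\tau\cup\tau')\le K_1$ for all $i$.
\end{lemma}

\begin{proof}
Note that $m\le6$. Let $\lambda_i$ be the core of $U_i$ if $U_i$ is an annulus, and otherwise a minimal geodesic lamination filling $U_i$. These laminations are disjoint. For a curve $\gamma$, let $J(\gamma)$ be the set of $i$ such that $\gamma$ crosses $U_i$, or equivalently meets $\lambda_i$ transversely.

A \emph{cover} is a face of a simplex of $c$ that crosses every $U_i$. An index is \emph{private} to a curve of a cover if no other curve of the cover crosses the corresponding domain. A \emph{move} replaces a cover by another one lying in a common simplex of $c$, and it changes each projection by a bounded amount. So we suppose that no cover within $K$ moves of $\tau$ is a face of a simplex of $\partial c$, and we derive a contradiction when $K$ is a large absolute constant. All covers below are among these.

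The link in $c$ of such a cover $\omega$ is a nonzero cycle of top dimension in $\CC(S-\omega)$. This gives the first two of the following facts, the second by Remark~\ref{rem:two}.
\begin{enumerate}
\item[(i)] A single curve is not a cover.
\item[(ii)] Let $Z$ be a component of $S-\omega$, other than a pair of pants, with at least two boundary components, and let $p$ be one of them. There are two curves $\delta$ in $Z$ such that $\omega\cup\delta$ is a cover and $\delta$ bounds a pair of pants with $p$ and another boundary component.
\item[(iii)] Let $\gamma_1,\gamma_2,\gamma_3$ bound a pair of pants. If $J(\gamma_1)\not\subset J(\gamma_2)\cup J(\gamma_3)$, then $J(\gamma_1)\supsetneq J(\gamma_2)\cup J(\gamma_3)$.
\end{enumerate}
For (iii), some $\lambda_i$ has an arc from $\gamma_1$ to itself. This arc separates $\gamma_2$ from $\gamma_3$, so every leaf entering through $\gamma_2$ or $\gamma_3$ leaves through $\gamma_1$.

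\emph{Step 1: Sliding.}
Let $\gamma$ be a curve and let $F$ be the component of $S-\gamma$ of genus two. Let $\kappa\cup\nu$ be a cover, where $\nu$ is the part inside $F$, the curve $\gamma$ belongs to $\kappa$, and $\kappa$ is not a cover. We claim that after boundedly many moves, which keep $\kappa$ and do not increase $|\nu|$, one of the following holds.
\begin{enumerate}
\item[(a)] Some $d\in\nu$ has $J(d)\supsetneq J(\gamma)$, and there is a curve $d'$ such that $\gamma,d,d'$ bound a pair of pants and $\kappa\cup\nu\cup d'$ is a cover.
\item[(b)] $\gamma$ is nonseparating, and $\kappa\cup\nu\cup\delta$ is a cover, where $\delta$ bounds a one-holed torus containing $\gamma$.
\end{enumerate}
Whenever a curve of $\nu$ has no private index, we discard it and begin again. Let $p$ be a boundary component of $F$, and let $Z$ be the component of $F-\nu$ next to $p$. Suppose $Z$ is a pair of pants. Its other two boundary components cannot be distinct curves of $\nu$, by (iii). They cannot be the two sides of one curve, because $F$ has genus two. So one is the other side of $\gamma$, and (b) holds.

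Otherwise $\nu$ is a vertex in the tree of lifts of the multicurve $\bar\nu$ obtained by forgetting $p$. Unless (b) holds, (ii) gives two edges of this tree at $\nu$. Each replaces some $d\in\nu$ by a curve $d'$, where $\gamma,d,d'$ bound a pair of pants. If $J(d')$ omits a private index of $d$, then (a) holds by (iii). If not, the replacement is a move. After it, if $J(d')\supset J(\gamma)$, then (a) holds with $d$ and $d'$ exchanged.

So if neither alternative ever holds, we can walk in the tree without backtracking, and each new curve is disjoint from some $\lambda_i$ with $i\in J(\gamma)$. Such a $\lambda_i$ has an essential arc in $F$ ending at $p$. At most two lifts of a given curve miss this arc: two curves in its complement become isotopic after forgetting $p$ only if they were already isotopic, or are the two boundary curves of a neighborhood of the arc and $p$. The walk therefore has bounded length, which proves the claim.

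\emph{Step 2: An extremal cover.}
Among the covers $\eps\cup\nu$ within $n$ moves of $\tau$, where $\eps$ is a single curve, first maximize $|J(\eps)|$ and then minimize $|\nu|$. As $n$ grows these optimal values change only boundedly many times. Taking $K$ large, we can choose $n$ so that they do not improve during the boundedly many moves made below. Fix an optimal cover.

No separating curve $\gamma$ in a cover attains the maximum. To see this, let $\kappa$ consist of $\gamma$ and the curve of the cover on its torus side, if there is one. If $\kappa$ is not a cover, then Step 1 produces a curve $d$ with $J(d)\supsetneq J(\gamma)$. If $\kappa$ is a cover, then by (i) it is $\gamma\cup d$, where $d$ has a private index. Now (iii), applied to the pair of pants bounded by $\gamma,d,d$, again gives $J(d)\supsetneq J(\gamma)$.

Apply Step 1 with $\kappa=\gamma=\eps$. Alternative (a) is impossible, so we obtain a curve $\delta$ as in (b). At most one $\lambda_i$ lies inside the one-holed torus, and $|J(\delta)|<|J(\eps)|$. Hence $J(\delta)$ is $J(\eps)$ with one index removed.

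Apply Step 1 again, with $\kappa=\eps\cup\delta$ and $\gamma=\delta$. We obtain a new optimal cover $\eps\cup\nu$ and curves $d,d'$ as in (a). Since $|J(d)|\le|J(\eps)|$, we have
\[
J(d)=J(\delta)\cup\{i\}
\]
for a single index $i$. This index is private to $d$ in $\eps\cup\nu$, since $\nu$ is minimal. As $d$ attains the maximum, it is nonseparating, and $J(d')\subset J(d)$ by (iii).

\emph{Step 3: The contradiction.}
Cut $S$ along $\delta\cup\nu\cup d'$. On one side of $d$ is the pair of pants bounded by $\delta,d,d'$; let $Z$ be the piece on the other side. Capping off $\delta$ identifies $Z$ with a piece of a closed surface of genus two cut along $\nu$. There are three possibilities.

Suppose $\nu=\{d\}$, so that $Z$ is a two-holed torus. By (ii), two different separating curves in $Z$ can be added to the cover. An essential arc of $\lambda_i$ in $Z$ misses at most one separating curve, so one of them, $\eta$, crosses $\lambda_i$. Then $\eta\cup\eps$ is a cover, with $\eps$ on the genus-two side of $\eta$. Step 1, with $\kappa=\gamma=\eta$, yields a cover $\eta\cup d''$ with $J(d'')\supset J(\eta)$. Thus $d''$ alone is a cover, contrary to (i).

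Suppose $\nu=\{d,e\}$ with $e$ nonseparating, so that $Z$ is a four-holed sphere bounded by $d,d',e,e$. The lamination $\lambda_i$ has an arc in $Z$ with its ends on $d\cup d'$. For each private index $j$ of $e$, the lamination $\lambda_j$ has an arc with its ends on the two sides of $e$. Every essential arc in a four-holed sphere misses exactly one curve, and disjoint arcs with no boundary component in common miss the same curve. So one of the two curves given by (ii), say $\eta$, crosses $\lambda_i$ and all these $\lambda_j$. Then $\eps\cup\eta$ is a cover, contrary to the minimality of $|\nu|$.

In every other case $Z$ is a pair of pants, bounded either by $d,d',e$ with $e\in\nu$ separating, or by three distinct curves $d,e,e'$ of $\nu$. The lamination of a private index of $e$ crosses neither of the other two boundary curves. So (iii) gives $i\in J(e)$, although $i$ is private to $d$.
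\end{proof}

\section{Cycles that are hard to fill}\label{sec:lower}

Fix an integral $4$-cycle $\zeta$ in $\CC(S)$ that is nonzero in homology mod $2$. Constants may now depend on $\zeta$. Truncate $\cone(\zeta)$ at twist exponents $\lceil Cr\rceil$, and let $z_r$ be the boundary. For a suitable $C$, this is an $r$-avoidant $4$-cycle of mass $O(r^4)$. Combinatorially it is a subdivision of $\zeta$. We will convert a small avoidant filling of $z_r$ into a filling of $\zeta$ in $\CC(S)$.

By (M5) we may replace $G$ by a median subalgebra $Y$ of a product of trees $\cT_1\times\dots\times\cT_m$, with the $\ell^1$ metric. A \emph{half-space} is the set of points of $Y$ whose $i$th coordinate lies on a given side of a given edge of $\cT_i$. Half-spaces are convex. Nonempty convex sets have gate projections, and finitely many convex sets that meet pairwise have a common point. By (M4) the projections of convex sets to curve graphs are uniformly quasiconvex. If two convex sets are far apart, then so are their projections to some domain: apply (M1) to a pair of points each of which is the gate of the other.

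By (M3) and (M4), $Q(\gamma)$ is coarsely convex. Let $\hQ(\gamma)$ be the convex hull of a large fixed neighborhood of it. Since $Y$ has finite rank, this is at bounded distance from $Q(\gamma)$. We take the neighborhood large enough that the following hold.
\begin{enumerate}
\item[(Q1)] If $\gamma$ and $\gamma'$ are disjoint, then $\hQ(\gamma)$ meets $\hQ(\gamma')$.
\item[(Q2)] If $\tau$ is a simplex of $\zeta$ and $\gamma\in\tau$, then $\hQ(\gamma)$ contains the vertices of $\cone(\tau)$.
\item[(Q3)] If $d_U(x,y)$ is large and $\beta$ is a curve of $\partial U$, then $\hQ(\beta)$ meets the interval $[x,y]$.
\end{enumerate}
For the last, (M2) and (M3) show that the median of $x$, $y$ and a point of $Q(\beta)$ is close to $Q(\beta)$.

Let $\cN$ be the following flag complex. Its vertices are the curves and the nonempty half-spaces, and we think of a curve $\gamma$ as the convex set $\hQ(\gamma)$. Two curves are adjacent when they are disjoint in $S$. Any other two vertices are adjacent when they meet in $Y$. Thus $\CC(S)\subset\cN$, and the vertices of any simplex have a common point in $Y$.

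\begin{remark}\label{rem:moves}
We use two standard operations on chains in $\cN$.

(1) If $\phi$ is a map of vertices such that $\sigma\cup\phi(\sigma)$ is a simplex for every simplex $\sigma$ of $c$, then the prism over $c$ has boundary $c+\phi(c)$ plus the prism over $\partial c$. For example, $\phi$ may replace half-spaces by larger ones.

(2) Suppose that a collection of simplices $\sigma$ spans a subquotient of the augmented chain complex. Suppose each $\sigma$ is assigned a nonempty finite set $J(\sigma)$ of vertices not occurring in the collection, so that $\sigma\cup J(\sigma)$ is a simplex and $J$ can only grow on passing to a face. Then the simplices $\sigma\cup J$ with $J\subset J(\sigma)$ span an acyclic complex, as one sees by filtering by the dimension of $\sigma$.
\end{remark}

\begin{lemma}[Cycles with few half-spaces]\label{lem:few}
For each $n$ there is a $K$ with the following property. For $1\le j\le n$, let $H_j^0\subset\dots\subset H_j^K$ be nonempty half-spaces defined by consecutive edges of a geodesic in one of the trees. Let $c$ be a $5$-cycle in $\cN$ whose half-space vertices are among the $H_j^0$. Then $c$ bounds a chain in which every vertex is a vertex of $c$, one of the $H_j^s$, or a curve $\beta$ satisfying
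\begin{equation}\label{eq:low}
\text{for some $j$, $\hQ(\beta)$ meets every interval from $H_j^0$ to $Y-H_j^K$.}
\end{equation}
\end{lemma}

\begin{proof}
We first put the half-spaces in good position. Let $L'$ be large and start with $s=0$. If $H_a^s\subset H_b^{s+L'}$ for some $a\ne b$, discard the index $a$ and increase $s$ by $L'$. If $H_a^s$ and $H_b^s$ are disjoint but $H_a^{s+L'}$ and $H_b^{s+L'}$ are not, again increase $s$ by $L'$. This stops after at most $n+n^2$ steps. For the remaining indices write $H_j=H_j^s$ and $H_j^+=H_j^{s+L'}$. By Remark~\ref{rem:moves}(1), we may assume that the half-spaces of $c$ are among the $H_j$.

Suppose $H_a^+\cup H_b^+=Y$ for some $a,b$. Since $Y$ is coarsely connected, these two half-spaces meet after one more enlargement. Every simplex is joined to at least one of them, so $c$ bounds by Remark~\ref{rem:moves}(2). We may therefore assume that this does not happen.

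Choose a domain $U_j$ in which the projections of $H_j$ and $Y-H_j^+$ are far apart. If $H_a^+$ meets $H_b^+$ and $a\ne b$, then the four sets
\[
H_a\cap H_b,\qquad H_a-H_b^+,\qquad H_b-H_a^+,\qquad Y-(H_a^+\cup H_b^+)
\]
are nonempty, so $U_a$ and $U_b$ are orthogonal by Lemma~\ref{lem:square}. For a curve $\gamma$ crossing $U_j$, define its \emph{height} to be $h_j(\gamma)=d_{U_j}(\gamma,Y-H_j^+)$. There are a constant $C_0$, and a number $L$ which tends to infinity with $L'$, such that:
\begin{itemize}
\item if $h_j(\gamma)>C_0$, then $\hQ(\gamma)\subset H_j^+$;
\item if $\gamma$ crosses $U_j$ and $\hQ(\gamma)$ meets $H_j$, then $h_j(\gamma)\ge L$;
\item if $\gamma$ does not cross $U_j$, then $\hQ(\gamma)$ meets $H_j^+$.
\end{itemize}
The last holds because $Q(\gamma)$ then projects coarsely onto the curve graph of $U_j$. Choose $L'$ so that $L>C_0+2nK_1$.

When $U_j\ne S$, let $\beta_j$ be a curve of $\partial U_j$. It satisfies \eqref{eq:low} by (Q3). None of its heights exceeds $C_0$: if $h_i(\beta_j)>C_0$, then $H_i^+$ meets $H_j^+$, so $U_i$ is equal or orthogonal to $U_j$ and is not crossed by $\beta_j$.

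Write $(\tau,J)$ for the simplex made of a multicurve $\tau$ and the vertices $H_j^+$, $j\in J$. Call it \emph{$l$-deep} if, for each $j\in J$, every curve of $\tau$ crossing $U_j$ has $h_j\ge l$. Replace each $H_j$ in $c$ by $H_j^+$, so that all its simplices are $L$-deep. Let $I_\theta(\tau)$ be the set of $j$ such that some curve of $\tau$ has $h_j>\theta$. For $\theta\ge C_0$, the domains indexed by $I_\theta(\tau)\cup J$ are pairwise orthogonal.

Suppose that every simplex of $c$ is $l$-deep and has $|I_\theta|\le q$, where $q\ge1$, $\theta\ge C_0$ and $l>\theta+2K_1$. We claim that $c$ is homologous to a cycle whose simplices are $(l-K_1)$-deep and have $|I_{\theta+K_1}|<q$. Fix a set $I$ of size $q$, and let $c_I$ be the part of $c$ with $I_\theta=I$. Its boundary has $|I_\theta|<q$.

If $(\tau,J)$ occurs in $c_I$ and $j\in J-I$, then $\tau$ does not cross $U_j$. Also $U_j\ne S$, since otherwise this simplex would be a single vertex. So we can replace $H_j^+$ by $\beta_j$ throughout $c_I$, for all $j\notin I$. The extra terms in Remark~\ref{rem:moves}(1) have $|I_\theta|<q$, and all simplices remain $l$-deep. Thus we may assume that $J\subset I$ throughout $c_I$.

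Let $c'$ be the part of $c_I$ lying in $\CC(S)$, and let $\tau$ be a simplex of $c'$ with $I_{\theta+K_1}(\tau)=I$. Lemma~\ref{lem:local}, applied to the domains indexed by $I$, gives a simplex $\tau'$ of $\partial c'$ with $I_\theta(\tau')=I$. Since $c$ is a cycle, some simplex $(\tau',\{j\})$ with $j\in I$ occurs in $c_I$. Hence $(\tau,\{j\})$ is $(l-K_1)$-deep.

Let $J(\tau)$ be the set of $j\in I$ for which $(\tau,\{j\})$ is $(l-K_1)$-deep. We have shown that every simplex $(\tau,J)$ of $c$ with $I_{\theta+K_1}(\tau)=I$ has $J\subset J(\tau)\ne\emptyset$. By Remark~\ref{rem:moves}(2), the sum of these simplices is a boundary modulo simplices with smaller $I_{\theta+K_1}$. Doing this for each $I$ proves the claim.

Start with $q=n$, $\theta=C_0$, $l=L$, and apply the claim $n$ times. Then in each simplex $(\tau,J)$, the multicurve $\tau$ crosses no $U_j$ with $j\in J$. Replacing every $H_j^+$ by $\beta_j$ gives a $5$-cycle in $\CC(S)$, and the only such cycle is zero.
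\end{proof}

\begin{theorem}[Superpolynomial fillings in genus three]\label{thm:lower}
Let $S$ be the closed surface of genus three. The $r$-avoidant $4$-cycle $z_r$, of mass $O(r^4)$, has an $r$-avoidant filling. However, for each $\rho>0$ there is a $c_\rho>0$ such that, for all large $r$, every $\rho r$-avoidant filling of $z_r$ has mass at least $e^{c_\rho\sqrt r}$.
\end{theorem}

\begin{proof}
By \cite{harer}, $G$ is a virtual duality group of dimension seven, so every $4$-cycle far enough from $x_0$ has an $r$-avoidant filling. Moving out along $\cone(\zeta)$ joins $z_r$ to such a cycle. This proves the first statement.

Now take any $\rho r$-avoidant filling. By the Federer--Fleming theorem and simplicial approximation, it gives a chain mod $2$ in a fixed Rips complex of $G$ whose boundary is a triangulation of $z_r$. Let $\Sigma$ be its vertex set and let $N=|\Sigma|$. Then $N$ is at most a constant times the mass of the filling, plus $O(r^4)$. Put $D=1+\lceil\log_2N\rceil$. It suffices to prove that $\rho r\le CD^2$.

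\emph{Step 1: Passing to $\cN$.}
Root each $\cT_i$ at the image of $x_0$, and consider the subtree spanned by the root and the image of $\Sigma$. We use its heavy path decomposition \cite{st}: at each vertex, the incoming path continues along an outgoing edge that leads to the most leaves, and the other outgoing edges start new paths. A geodesic from the root runs along initial segments of at most $D$ of these paths. The \emph{depth} of a path $P$ is the number of paths used by the geodesic from the root to the end of $P$.

For $e\ge1$, let $H(P,e)$ be the half-space of points $y$ such that the geodesic from the root to the coordinate of $y$ contains the first $e$ edges of $P$. It is empty if $P$ is shorter than $e$. Each $y\in\Sigma$ has a coordinate at distance at least $\rho r/C-C$ from the root. So there is an integer $f_0\ge\rho r/(CD)-C$ such that each $y\in\Sigma$ lies, together with its neighbors in the Rips complex, in some half-space $H_y=H(P,f_0)$. (If this bound is less than one, there is nothing to prove.)

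The map $y\mapsto H_y$ is simplicial. By (Q2), its restriction to $z_r$ is contiguous to a simplicial approximation $z_r\to\zeta$. Hence $\zeta=\partial c$ for a $5$-chain $c$ in $\cN$ whose half-spaces all have the form $H(P,f_0)$.

\emph{Step 2: Lowering the depth.}
Say that a simplex is \emph{inside} a half-space if one of its vertices, as a subset of $Y$, is contained in it. Fix $e$. For each tree, the paths $P$ such that a given simplex $\sigma$ is inside $H(P,e)$ all occur along one geodesic from the root. Let $P_i$ be the deepest of them in $\cT_i$, if there are any. Call $\mathbf P=(P_i)$ the \emph{$e$-type} of $\sigma$, and call the sum of the depths of the $P_i$ its \emph{$e$-depth}. The depth cannot increase when we pass to a face or increase $e$, and if it stays the same then so does the type. By (Q2) every curve of $\zeta$ contains $x_0$, so the simplices of $\zeta$ have depth zero.

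Let $K$ be the constant of Lemma~\ref{lem:few} for $n=2m$. Suppose that $\partial c=\zeta$, that every simplex of $c$ has $e$-depth at most $q$, where $q\ge1$, and that every half-space of $c$ is of the form $H(P,f')$ with $f'\ge f$, where $f\ge e+2K$. We claim that $c$ can be modified to have $(e+K)$-depth at most $q-1$, with all its half-spaces satisfying $f'\ge f-K$.

Let $\mathbf P$ be a type of depth $q$, and let $c_{\mathbf P}$ be the part of $c$ of that $e$-type. Call a simplex \emph{bad} if it is inside $H(P_i,e+K)$ for every path $P_i$ of $\mathbf P$. We must remove the bad simplices of $c_{\mathbf P}$, so assume there is one.

Each simplex of $\partial c_{\mathbf P}$ has $e$-depth less than $q$, so it is joined in $\cN$ to at least one of the half-spaces $B_i=Y-H(P_i,e)$. These all contain $x_0$. By Remark~\ref{rem:moves}(2), we can complete $c_{\mathbf P}$ to a cycle using the vertices $B_i$, without adding bad simplices. The half-spaces of $c_{\mathbf P}$ that come from $\cT_i$ are defined by edges on the geodesic from the root to the end of $P_i$, and there are none if $P_i$ is undefined. So they are nested, and by Remark~\ref{rem:moves}(1) we can replace them all by the largest one, $H(P'_i,f_i)$. Now apply Lemma~\ref{lem:few} to the sequences
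\[
Y-H(P_i,e+s)\qquad\text{and}\qquad H(P_i',f_i-s),\qquad 0\le s\le K.
\]
Together with the prism just used, it gives a $6$-chain bounding the completed cycle. Let $u_{\mathbf P}$ be the sum of the bad simplices in this chain. A simplex with a bad face is bad, so $\partial u_{\mathbf P}$ and $c_{\mathbf P}$ have the same bad simplices. A bad simplex cannot have a vertex $Y-H(P_i,e+s)$, so the half-spaces of $u_{\mathbf P}$ have the required form.

We check that $u_{\mathbf P}$ introduces nothing deeper. Let $\beta$ be a new curve. By \eqref{eq:low}, $\hQ(\beta)$ meets an interval $[x_0,y]$, where $y$ is the gate of $x_0$ in the intersection of the vertices of some simplex $\sigma$ of $c_{\mathbf P}$. Here we take $\sigma$ to be bad if $\beta$ comes from a sequence of the first kind, and to have the vertex $H(P_i',f_i)$ if it comes from the second. Suppose $\hQ(\beta)\subset H(P,e)$. Then $y\in H(P,e)$, so the whole intersection lies in $H(P,e)$. Since convex sets that meet pairwise have a common point, $\sigma$ is inside $H(P,e)$.

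It follows that every simplex of $u_{\mathbf P}$ has $e$-type $\mathbf P$, so each of its faces is either bad or of $(e+K)$-depth less than $q$. The chain $c+\sum_{\mathbf P}\partial u_{\mathbf P}$ proves the claim.

\emph{Step 3: Conclusion.}
Suppose that $f_0\ge1+2mDK$. Starting with $e=1$, $f=f_0$ and $q=mD$, apply Step 2 $mD$ times. We obtain a chain with boundary $\zeta$ in which every simplex has $e$-depth zero and every half-space has the form $H(P,f')$ with $f'\ge e$. A vertex of this form has positive $e$-depth, so no half-spaces remain. Thus $\zeta$ bounds mod $2$ in $\CC(S)$, contrary to its choice. Therefore $f_0\le2mDK$, and $\rho r\le CD^2$.
\end{proof}

In the notation of \cite{abddy}, Theorem~\ref{thm:upper} gives $\Div^k(\Mod(S))\preceq r^{k+2+2^\xi}$, and Theorem~\ref{thm:lower} gives $\Div^4(\Mod(S_{3,0}))\succeq e^{\sqrt r}$. We have not tried to optimize the first bound. Its degree is governed by the length of the filtration in Lemma~\ref{lem:push}, and it would be interesting to know whether the true degree can exceed $k+2$. We expect that the second bound can be improved to $e^r$, and that $\Div^{2g-2}$ is superpolynomial for every closed surface of genus $g\ge3$. The missing ingredient in higher genus is a version of Lemma~\ref{lem:local} for $(2g-1)$-chains, which are no longer of top dimension in the curve complex.

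\end{document}
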